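\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F_{s}}}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}

\begin{document}
\title[Moving planes for the nonlocal Bellman operator]{A one-step method of moving planes for the uniformly elliptic nonlocal Bellman operator and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dai and Qin on monotonicity and symmetry of positive solutions to nonlocal Bellman equations in bounded domains. One inequality, evaluated at one point, replaces the two steps of the method of moving planes and the maximum principles used in them. The proof also allows nonlinearities that are only H\"older continuous in the unknown, with exponent larger than $1/(1+2s)$. The same inequality gives the corresponding theorems for unbounded domains, coercive epigraphs and Schr\"odinger equations. An example shows that one hypothesis in the original statement needs a correction.
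\end{abstract}
\maketitle
{\small\noindent{\bf Keywords:} Nonlocal Bellman operator; Nonlocal Monge-Amp\`ere operator; Method of moving planes; Monotonicity and symmetry; Non-Lipschitz nonlinearity.}

\section{Introduction}

\subsection{Background and setting of the problem}
We study the Dirichlet problem
\begin{equation}\label{P}
-\F u=f(x,u,\nabla u)\quad\text{and}\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega,
\end{equation}
where $n\geq2$, $0<s<1$, $\Omega\subseteq\R^n$ is a nonempty open set and $f:\Omega\times(0,\infty)\times\R^n\to\R$. The uniformly elliptic nonlocal Bellman operator $\F$ is given by
\begin{equation}\label{F}
\F u(x):=\inf_{A\in\mathcal A}\,P.V.\int_{\R^n}\big(u(y)-u(x)\big)K_A(x-y)\dy,\qquad K_A(z):=|A^{-1}z|^{-n-2s}.
\end{equation}
Here $0<\theta\leq\Theta$ are fixed, and $\mathcal A$ is the set of symmetric matrices $A$ with $\theta I\leq A\leq\Theta I$ that have a given unit vector $\mathbf e$ as an eigenvector. We choose coordinates in which $\mathbf e=\mathbf e_1$ and write $x=(x_1,x')$. By a solution of \eqref{P} we mean a pointwise solution in $C^{1,1}_{loc}(\Omega)\cap C(\overline\Omega)\cap\mathcal L_s$, where $\mathcal L_s:=L^1\big(\R^n,(1+|x|^{n+2s})^{-1}\mathrm{d}x\big)$. Thus $u$ is continuous on $\R^n$ and $\Omega=\{u>0\}$.

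The method of moving planes goes back to Alexandrov, Serrin \cite{Se} and Gidas, Ni and Nirenberg \cite{GNN}. Berestycki and Nirenberg \cite{BN1,BN2} extended it to gradient terms and to general domains. Nonlocal versions were developed by Felmer and Wang \cite{FW}, Jarohs and Weth \cite{JW} and Chen, Li and Li \cite{CLL}; see the survey \cite{CGL}. Gradient terms were treated by Cheng, Huang and Li \cite{CHL} for the fractional Laplacian, in \cite{DLW,W} for the fractional $p$-Laplacian, and by Dai and Qin \cite{DQ} for $\F$.

The nonlocal proofs known to us have two steps. First, a maximum principle for narrow or small regions starts the plane. Then one considers the limiting position of the plane. There a strong maximum principle gives strict positivity, and a further argument pushes the plane on. This is usually a second use of the narrow region principle, outside a large compact set; Chen and Li \cite{CL} use a boundary estimate instead. The proof in \cite{DQ} for bounded domains follows this plan and calls on Lemma 2.2 and Theorems 2.5 and 4.4 of that paper.

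Our aim is to prove that theorem, \cite[Theorem 3.1]{DQ}, without any of these tools.

\subsection{Main results}
In Section 2 we bound $\F w$ from below at a minimum point of an anti-symmetric function $w$. The bound has two terms.

In Subsection 3.1 we prove the main result, Theorem \ref{main}: in a bounded domain that is symmetric and convex in the $x_1$-direction, solutions are monotone in each half, and symmetric, under the usual structure conditions on $f$. The idea is as follows. If $u$ exceeds one of its reflections, we fix a small $m>0$ and take the leftmost plane for which the excess reaches $m$. Let $d$ be the distance from that plane to a point where this happens. For $f$ Lipschitz in $u$, the two terms give
\begin{equation}\label{idea}
\frac{m}{d^{2s}}+d\leq Cm,
\end{equation}
with $C$ independent of $m$. When $m$ is small, no $d>0$ satisfies \eqref{idea}. The case $m=0$ of the same inequality gives strict monotonicity. So there is no starting step, no limiting plane and no compact exhaustion of the domain. The complete proof consists of Lemmas \ref{est} and \ref{contact} and the proof of Theorem \ref{main}, and it quotes no other result. Since the left side of \eqref{idea} is at least $m^{1/(1+2s)}$, Lipschitz continuity of $f$ can be weakened to a one-sided H\"older condition at no cost.

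In Subsections 3.2--3.4 the same two lemmas give the other three theorems of \cite[Section 3]{DQ}. These are Theorems 3.5, 3.11 and 3.14 there, on unbounded domains, coercive epigraphs and Schr\"odinger equations. The sliding method, the half-space problem and the maximum principles for non-decaying functions in \cite{DQ} are neither used nor reproved.

Section 4 concerns the last clause of \cite[Theorem 3.1]{DQ}. It is stated with $f$ even in $(x_1,p_1)$ only where $x_1p_1\leq0$, while its proof uses evenness for all $(x_1,p_1)$. We show that the clause is false as printed, for all $n,s,\theta,\Theta$. Theorem \ref{main} therefore assumes evenness for all $(x_1,p_1)$.

\begin{rem}
Several ingredients are borrowed. The splitting \eqref{split} and its second term come from the direct method of \cite{CLL}, as used in \cite{DQ}. The closest antecedent of our argument is the boundary estimate of Chen and Li \cite[Theorem 2.3]{CL}, where the mean value theorem is applied to the kernel along a sequence of points approaching the limiting plane. Minimizing jointly over the point and the plane, to get the sign of $\partial_1u$, is taken from \cite{CHL,DQ}. The positivity of the reflected difference outside $\Omega$ is commonly used to exclude that this difference vanishes identically. Anti-symmetric functions shifted by a constant also occur in the stability theorem of Shen and Xie \cite{SX}, whose proof uses a weak Harnack inequality and the two steps above. What we add is to keep both terms at the same point, at a prescribed depth $m$, with a lower bound that is uniform in the plane.
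\end{rem}

\subsection{Typical examples}
All proofs remain valid when $\mathcal A$ is replaced by a nonempty subset. The condition $\det A=1$ gives the nonlocal Monge-Amp\`ere operator of Caffarelli and Charro \cite{CC}, in the form $\mathbf{D_s}$ considered in \cite{DQ}. The single matrix $I$ gives a positive multiple of $-(-\Delta)^s$.

\section{A pointwise estimate for anti-symmetric functions}
For $\mu\in\R$ put
\[
T_\mu:=\{x_1=\mu\},\qquad\Sigma_\mu:=\{x_1<\mu\},\qquad x^\mu:=(2\mu-x_1,x').
\]
If $A\in\mathcal A$, then $A\mathbf e_1=a\mathbf e_1$ with $\theta\leq a\leq\Theta$, and
\begin{equation}\label{norm}
|A^{-1}z|^2=a^{-2}z_1^2+|A^{-1}(0,z')|^2.
\end{equation}
Hence $\F$ commutes with the reflections $x\mapsto x^\mu$. Being an infimum of linear operators, it also satisfies $\F(v-u)\leq\F v-\F u$. We use the positive constants
\[
\kappa:=\inf_{A\in\mathcal A}\int_{\{z_1>1\}}K_A(z)\dz,\qquad c:=(2n+4s)\,\theta^{n+2s+2}\Theta^{-2}.
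\]

\begin{lem}\label{est}
Let $w\in\mathcal L_s$ satisfy $w(y^\mu)=-w(y)$ for all $y$. Suppose that $w\geq-m$ in $\Sigma_\mu$, where $m\geq0$, with equality at a point $x\in\Sigma_\mu$ near which $w$ is $C^{1,1}$. Then, with $d:=\mu-x_1$,
\[
\F w(x)\geq\frac{2\kappa m}{d^{2s}}+c\,d\int_{\Sigma_\mu}\frac{(\mu-y_1)\,(w(y)+m)}{|x-y^\mu|^{n+2s+2}}\dy.
\]
\end{lem}

\begin{proof}
Fix $A\in\mathcal A$. After we reflect $\{y_1>\mu\}$ onto $\Sigma_\mu$, the integral in \eqref{F} becomes
\begin{equation}\label{split}
\int_{\Sigma_\mu}(w(y)+m)\big[K_A(x-y)-K_A(x-y^\mu)\big]\dy+2m\int_{\Sigma_\mu}K_A(x-y^\mu)\dy.
\end{equation}
No principal value is needed, because $w(y)+m=O(|x-y|^2)$. By scaling, the last integral equals $d^{-2s}\int_{\{z_1>1\}}K_A\geq\kappa d^{-2s}$. For $y\in\Sigma_\mu$ let $r:=|A^{-1}(x-y)|^2$ and $\rho:=|A^{-1}(x-y^\mu)|^2$. By \eqref{norm}, $\rho-r=4a^{-2}d(\mu-y_1)>0$. With $q:=n/2+s$, the mean value theorem shows that the bracket in \eqref{split} is
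\[
r^{-q}-\rho^{-q}\geq q(\rho-r)\rho^{-q-1}\geq\frac{c\,d\,(\mu-y_1)}{|x-y^\mu|^{n+2s+2}}.
\]
Since $w+m\geq0$ in $\Sigma_\mu$, the lemma follows on taking the infimum over $A$.
\end{proof}

\section{Moving planes for $\F$ and applications}
Let $u$ solve \eqref{P}. Write $w_\mu(x):=u(x^\mu)-u(x)$, and $\bar p:=(-p_1,p')$ for $p\in\R^n$. We call the plane $T_\mu$ \emph{admissible} if every $x\in\Omega\cap\Sigma_\mu$ satisfies
\[
x^\mu\in\Omega\qquad\text{and}\qquad f(x,t,p)\leq f(x^\mu,t,\bar p)\quad\text{for }t>0,\ p_1\geq0.
\]
We call $(x,\mu)$ a \emph{contact pair of depth} $m\geq0$ if
\[
x\in\Omega\cap\Sigma_\mu,\qquad w_\mu(x)=-m,\qquad w_\nu\geq-m\ \text{ in }\Sigma_\nu\ \text{ for all }\nu\leq\mu.
\]

\begin{lem}\label{contact}
\emph{(a)} Suppose that $u(x)\to0$ as $|x|\to\infty$ in $\Sigma_\lambda$, and that $w_\lambda\leq-m<0$ somewhere in $\Sigma_\lambda$. Then there is a contact pair $(x,\mu)$ of depth $m$ with $\mu\leq\lambda$.

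\emph{(b)} Let $(x,\mu)$ be a contact pair of depth $m\geq0$ with $T_\mu$ admissible. Then, with $d:=\mu-x_1$ and $p:=\nabla u(x)$,
\begin{equation}\label{key}
\frac{2\kappa m}{d^{2s}}+c\,d\int_{\Sigma_\mu}\frac{(\mu-y_1)\,(w_\mu(y)+m)}{|x-y^\mu|^{n+2s+2}}\dy\leq f(x,u(x),p)-f(x,u(x)-m,p).
\end{equation}
\end{lem}

\begin{proof}
(a) The set $\{(x,\mu):x_1\leq\mu\leq\lambda,\ w_\mu(x)\leq-m\}$ is nonempty and closed. On it $x_1<\mu$ and $u(x)\geq m$, so it is bounded. Take an element with the least $\mu$. Then $w_\nu>-m$ in $\Sigma_\nu$ for $\nu<\mu$, and so $w_\mu\geq-m$ in $\Sigma_\mu$ by continuity. This element is a contact pair of depth $m$.

(b) Both $x$ and $x^\mu$ lie in $\Omega$. Since $w_\mu$ has a local minimum at $x$, we have $\nabla u(x^\mu)=\bar p$. The function $\nu\mapsto w_\nu(x)$ attains its minimum over $(x_1,\mu]$ at $\mu$, so its derivative there, $2\partial_1u(x^\mu)=-2p_1$, is nonpositive. Thus $p_1\geq0$, and
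\begin{align*}
\F w_\mu(x)\leq(\F u)(x^\mu)-\F u(x)&=f(x,u(x),p)-f(x^\mu,u(x)-m,\bar p)\\
&\leq f(x,u(x),p)-f(x,u(x)-m,p).
\end{align*}
Now apply Lemma \ref{est}.
\end{proof}

\subsection{Bounded domains}
Suppose that $\Omega$ is symmetric about $T_0$ and convex in the $x_1$-direction, and that
\begin{equation}\label{refl}
f(x_1,x',t,p)\leq f(\bar x_1,x',t,\bar p)\qquad\text{whenever }x\in\Omega,\ \ x_1\leq\bar x_1\leq-x_1,\ \ p_1\geq0.
\end{equation}
Then every plane $T_\mu$ with $\mu\leq0$ is admissible.

\begin{thm}\label{main}
Let $\Omega$ be bounded, symmetric about $T_0$ and convex in the $x_1$-direction, and let $u$ solve \eqref{P}. Assume \eqref{refl}, and assume that for some $L>0$ and $\alpha>\frac1{1+2s}$,
\begin{equation}\label{holder}
f(x,t,p)-f(x,\tau,p)\leq L(t-\tau)^\alpha\qquad\text{for }x\in\Omega,\ \ p\in\R^n,\ \ 0<\tau\leq t\leq\max u.
\end{equation}
Then $u$ is strictly increasing in $x_1$ in $\Omega\cap\Sigma_0$, and $u(x_1,x')\leq u(-x_1,x')$ for $x_1<0$. If in addition
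\begin{equation}\label{even}
f(x_1,x',t,p)=f(-x_1,x',t,\bar p)
\end{equation}
for all $(x,t,p)$, then $u(x_1,x')=u(-x_1,x')$.
\end{thm}

\begin{proof}
Fix $\lambda<0$. Let $\ell:=\sup_\Omega x_1>0$, and consider the nonempty open cap $G:=\{z\in\Omega:z_1>\ell+\lambda\}$. If $\mu\leq\lambda$ and $z\in G$, then $y:=z^\mu$ satisfies $\mu-y_1=z_1-\mu>\ell$. In particular $y_1<-\ell$, so $u(y)=0$ and $w_\mu(y)=u(z)$. Keep only these points $y$ in the integral in \eqref{key}. We find that every contact pair $(x,\mu)$ with $\mu\leq\lambda$ satisfies
\begin{equation}\label{gap}
\frac{2\kappa m}{d^{2s}}+\gamma d\leq Lm^\alpha,\qquad\text{where }\ \gamma:=\frac{c\,\ell}{(\operatorname{diam}\Omega)^{n+2s+2}}\int_Gu\dz>0.
\end{equation}
As $d>0$, the depth $m$ cannot be $0$. One of the numbers $d$ and $md^{-2s}$ is at least $m^{1/(1+2s)}$, so \eqref{gap} also gives $\min\{2\kappa,\gamma\}\,m^{1/(1+2s)}\leq Lm^\alpha$. This is false for all small $m>0$. By Lemma \ref{contact}(a), therefore, $w_\lambda\geq0$ in $\Sigma_\lambda$.

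This holds for every $\lambda<0$. A zero of $w_\lambda$ in $\Omega\cap\Sigma_\lambda$ would now give a contact pair of depth $0$, so $w_\lambda>0$ in $\Omega\cap\Sigma_\lambda$. Taking $T_\lambda$ midway between two points of $\Omega\cap\Sigma_0$ with the same $x'$ gives strict monotonicity, and letting $\lambda\uparrow0$ gives $w_0\geq0$ in $\Sigma_0$. Under \eqref{even}, the function $u(-x_1,x')$ also solves \eqref{P}, which gives the opposite inequality.
\end{proof}

\begin{rem}
Let $\mathcal F$ be the class of $f$ that are Lipschitz in $t$, uniformly in $p$, when $(x,t)$ ranges over any bounded subset of $\Omega\times(0,\infty)$. The regularity assumed in \cite[Theorem 3.1]{DQ} implies $f\in\mathcal F$, and hence \eqref{holder} with $\alpha=1$. Condition \eqref{holder} also admits $f=u^q$ with $\frac1{1+2s}<q<1$, and it is preserved by adding any nonincreasing function of $u$. We have not seen this H\"older range in the literature on moving planes, and we do not know whether it is optimal. For variational equations there is another route to symmetry, by continuous symmetrization \cite{DV}.
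\end{rem}

\subsection{Unbounded domains}
Now the cap $G$ may be missing, and $u$ may be symmetric about a plane that is not known in advance. We find this plane by letting $m\to0$ in \eqref{key}.

\begin{lem}\label{alt}
Let $f\in\mathcal F$ and $\Lambda\in\R$. Suppose that $T_\mu$ is admissible for all $\mu\leq\Lambda$, and that $u(x)\to0$ as $|x|\to\infty$ in $\Sigma_\Lambda$. Suppose also that $x$ stays bounded over all contact pairs $(x,\mu)$ of positive depth with $\mu\leq\Lambda$. Then there is $\mu_0\leq\Lambda$ such that $w_{\mu_0}\geq0$ in $\Sigma_{\mu_0}$, the function $u$ is strictly increasing in $x_1$ in $\Omega\cap\Sigma_{\mu_0}$, and either $\mu_0=\Lambda$ or $w_{\mu_0}\equiv0$.
\end{lem}

\begin{proof}
If $w_\nu\geq0$ in $\Sigma_\nu$ for all $\nu\leq\Lambda$, put $\mu_0:=\Lambda$. Otherwise Lemma \ref{contact}(a) gives contact pairs $(\xi_k,\mu_k)$ of depths $m_k\downarrow0$ with $(\xi_k)_1<\mu_k\leq\Lambda$. Along a subsequence they converge to some $(\xi,\mu_0)$, and $w_\nu\geq0$ in $\Sigma_\nu$ for all $\nu\leq\mu_0$ by continuity. The right side of \eqref{key} is at most $Lm_k$, with $L$ independent of $k$. So the first term keeps $d$ away from $0$, and the integral tends to $0$. By Fatou's lemma, $w_{\mu_0}\equiv0$.

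In both cases it remains to show that $w_\nu>0$ in $\Omega\cap\Sigma_\nu$ for $\nu<\mu_0$. A zero $x$ would give a contact pair of depth $0$, so $w_\nu\equiv0$ by \eqref{key}. Then $u(y)\leq u(y^{\mu_0})=u(y-2(\mu_0-\nu)\mathbf e_1)$ for all $y\in\Sigma_{\mu_0}$. Iterating from $y=x$ and using the decay of $u$, we get $u(x)\leq0$, a contradiction.
\end{proof}

\begin{thm}\label{unb}
Let $\Omega$ be unbounded, symmetric about $T_0$ and convex in the $x_1$-direction. Let $u$ solve \eqref{P}, where $f\in\mathcal F$ satisfies \eqref{refl}. Suppose that for some $\beta,C>0$,
\[
|f(x,t,p)-f(x,\tau,p)|\leq C(t^\beta+\tau^\beta)|t-\tau|
\]
for all $x,p$ and all small $t,\tau>0$, and that
\begin{equation}\label{decay}
\limsup_{|x|\to\infty,\ x_1<0}|x|^{2s}u(x)^\beta<\frac\kappa C.
\end{equation}
Then $u$ is strictly increasing in $x_1$ in $\Omega\cap\Sigma_{\mu_0}$ for some $\mu_0\leq0$. Either $\mu_0=0$ and $u(x_1,x')\leq u(-x_1,x')$ for $x_1<0$, or $\mu_0<0$ and $u$ is symmetric about $T_{\mu_0}$. The first case holds if some line parallel to $\mathbf e_1$ meets both $\Omega$ and its complement.
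\end{thm}

\begin{proof}
At a contact pair with $m>0$ and $\mu\leq0$ we have $d\leq|x|$. If $|x|$ is large, \eqref{key} gives $2\kappa m|x|^{-2s}\leq2Cu(x)^\beta m$, contrary to \eqref{decay}. So Lemma \ref{alt} applies with $\Lambda=0$. A line as in the statement meets $\Omega=\{u>0\}$ in a bounded interval centered on $T_0$, and this excludes symmetry about $T_{\mu_0}$ for $\mu_0<0$.
\end{proof}

\begin{rem}
The bound required in \cite[Theorem 3.5]{DQ} is $C_{n,s,\theta}/(8C)$, where $C_{n,s,\theta}$ is a lower bound for $|x|^{2s}\int_{\Sigma_\mu}K_A(x-y^\mu)\dy$ over $A\in\mathcal A$, $\mu\leq0$ and $x\in\Sigma_\mu$. The choice $\mu=0$, $x=-\mathbf e_1$ shows that $C_{n,s,\theta}\leq\kappa$. Hence \eqref{decay} is a weaker assumption.
\end{rem}

\subsection{Coercive epigraphs}
Let $\varphi:\R^{n-1}\to\R$ be continuous, with $\varphi(x')\to+\infty$ as $|x'|\to\infty$.

\begin{thm}
Let $u$ solve \eqref{P} in $\Omega=\{x_1>\varphi(x')\}$. Suppose that $f\in\mathcal F$ and that $f(x_1,x',t,p)\leq f(\bar x_1,x',t,\bar p)$ whenever $x\in\Omega$, $\bar x_1\geq x_1$ and $p_1\geq0$. Then $u$ is strictly increasing in $x_1$ in $\Omega$.
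\end{thm}

\begin{proof}
All planes are admissible and each $\Omega\cap\Sigma_\Lambda$ is bounded, so Lemma \ref{alt} applies for every $\Lambda$. Since $\Omega$ is symmetric about no plane $T_\mu$, we always have $\mu_0=\Lambda$.
\end{proof}

\subsection{Schr\"odinger equations in $\R^n$}
In the last application the decay of $u$ is not assumed. We obtain it by adding a bump function, a device used for the maximum principles in \cite{DQ}.

\begin{thm}
Let $q>1$, and let $0\leq u\in C^{1,1}_{loc}(\R^n)\cap\mathcal L_s$ satisfy $-\F u+u=u^q$ in $\R^n$. If $\limsup_{|x|\to\infty}u(x)<q^{-1/(q-1)}$, then $u$ is symmetric about some plane $T_{\mu_0}$ and nondecreasing in $x_1$ in $\Sigma_{\mu_0}$.
\end{thm}

\begin{proof}
Assume $u\not\equiv0$. Then $u>0$, because at a zero \eqref{F} would give $\F u>0$ and the equation would give $\F u=0$. Let $M:=\sup u$, and choose $R_0>0$ so that $qu^{q-1}\leq1$ outside $B_{R_0}$. Fix $\psi\in C_c^\infty(B_1)$ with $0\leq\psi\leq1=\psi(0)$. If $|z|=2R\geq2R_0$, the function $v:=u+M\psi((\cdot-z)/R)$ attains its global maximum at some $x\in B_R(z)$, and $u(x)\geq u(z)$. With $C$ independent of $z$, we get
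\[
0\geq\F v(x)\geq u(x)-u(x)^q-CMR^{-2s}\geq(1-1/q)\,u(z)-CMR^{-2s}.
\]
Hence $u(z)\to0$ as $|z|\to\infty$.

All planes are admissible for $f(t)=t^q-t$. If $|x|\geq R_0$, then $f$ is nonincreasing on $(0,u(x)]$, so \eqref{key} excludes a contact pair of positive depth at $x$. Apply Lemma \ref{alt} with $\Lambda>0$ so large that $w_\Lambda(0)<0$. Then $\mu_0\neq\Lambda$, and so $w_{\mu_0}\equiv0$.
\end{proof}

\section{The evenness hypothesis}
This section is not needed for the proofs above. It shows that Theorem \ref{main} would be false if \eqref{even} were assumed only for $x_1p_1\leq0$, as it is in the statement of \cite[Theorem 3.1]{DQ}.

\begin{thm}
For any $n,s,\theta,\Theta$, the function $u(x):=(1-|x|^2)_+(3+x_1)$, which is not even in $x_1$, solves \eqref{P} in $B_1$ for some $f$ with the following properties: $f$ is affine in $t$ with uniformly bounded slope, $f$ satisfies \eqref{refl}, and $f$ satisfies \eqref{even} whenever $x_1p_1\leq0$.
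\end{thm}

\begin{proof}
The function $g:=-\F u$ is locally bounded in $B_1$. It is also bounded above there, since $u$ is bounded and $u\geq(1-|x|^2)(3+x_1)$ in $B_2$, with equality in $B_1$. Choose $M$ with $g\leq M$ in $B_1$ and $g\geq-M$ in $\overline{B_{2/3}}$. Write $\nabla'$ for the gradient in $x'$, and for $\xi\in\R^{2n-1}$ put
\[
S_\xi:=\big\{x\in B_1:\ \min\{x_1,\partial_1u(x)\}\leq0,\ \ \big(x',|\partial_1u(x)|,\nabla'u(x)\big)=\xi\big\}.
\]
Suppose that $x,y\in S_\xi$ and $x_1<y_1$. Since $\nabla'u(x)=-2(3+x_1)x'$, we have $x'=y'=0$. On this axis $\partial_1u=4-3(1+x_1)^2$, which is strictly decreasing and vanishes at $b:=2/\sqrt3-1>0$. Hence $S_\xi=\{x,y\}$ and $\partial_1u(x)=-\partial_1u(y)\in(0,4)$, which forces $x_1\leq0$ and $b<y_1<2/3$. Integrating the quadratic $\partial_1u$ between these two opposite values gives
\[
u(y)-u(x)=\tfrac12(y_1-x_1)^3>\tfrac12b^3.
\]

Let $\chi$ be the indicator function of $\{|x_1|>2/3\}$. For each $\xi$ there are numbers $h_\xi\in\R$, $|k_\xi|\leq4M/b^3$ and $l_\xi\geq0$ such that
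\[
g=h_\xi+k_\xi u-l_\xi\chi\qquad\text{on }S_\xi.
\]
Indeed, if $S_\xi$ has at most one point, take $k_\xi=l_\xi=0$. If $S_\xi=\{x,y\}$ as above, take $l_\xi:=(-M-g(x))_+$. Then $g+l_\xi\chi$ lies in $[-M,M]$ at both points, and we interpolate it by an affine function of $u$. Now define
\[
f(x,t,p):=\begin{cases}g(x)&\text{if }x_1>0\text{ and }p_1>0,\\ h_\xi+k_\xi t-l_\xi\chi(x),\quad\xi=(x',|p_1|,p'),&\text{otherwise.}\end{cases}
\]
Then $f(x,u(x),\nabla u(x))=g(x)$ in $B_1$. Condition \eqref{refl}, and \eqref{even} for $x_1p_1\leq0$, involve only the second line of this definition. They hold because that line is even in $p_1$, even in $x_1$ and nonincreasing in $|x_1|$.
\end{proof}

\end{document}
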